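# Exact correspondence between maximum-work and maximum-power thermal cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an endoreversible engine at maximum power is exactly equivalent to a reversible cycle at maximum work, for any regular heat transfer law and any reservoir temperatures. Among reciprocal laws, a single reservoir-independent heat capacity suffices if and only if the law is $J\propto Tx(T-x)/[D(T)D(x)]$, with $D$ a polynomial of degree at most two. For the remaining laws we give a heat capacity whose worst-case efficiency error is of third order, with the optimal coefficient. We also determine all heat capacities, and all thermal conductivities, that yield the Curzon-Ahlborn efficiency exactly. The two classes coincide in the symmetric case. For power laws we obtain closed-form bounds and disprove a reported ordering of the two efficiencies.

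---

The efficiency

$$\eta_{CA}=1-\sqrt{\tau},\qquad \tau=T_2/T_1, \tag{1}$$

has two classical derivations. Curzon and Ahlborn (CA) [1] obtained it for an endoreversible engine at maximum power (MP), with Newtonian heat exchange and reservoirs at $T_1>T_2$ (see also [2]). Leff and Landsberg [3] obtained it for reversible cycles with constant heat capacities at maximum work (MW). Other heat transfer laws generally give other MP-efficiencies [4].

Gonzalez-Ayala, Arias-Hernandez and Angulo-Brown (GAA) [5] related the two problems by pairing heat capacities $T^n$ with heat currents proportional to $T^k-x^k$, where $x$ is the working temperature and $k=n+1$. The efficiencies coincide for every conductance ratio at $k=-1$, and were found numerically to be close for other exponents. The analogy was later extended to criteria involving entropy production [6]. Reversible work extraction from finite bodies has been studied through means [7,9], near equilibrium [8], and in comparison with finite-time operation [10]. On the MP side, Sheng and Tu [11] and Izumida [12] gave the condition for Eq. (1) to hold through second order in $\eta_C=1-\tau$. Here we construct an exact correspondence, classify the cases in which it takes the form sought by GAA, and settle the validity of Eq. (1) to all orders for heat capacities and for conduction laws.

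Throughout, temperatures range over an open interval of positive numbers and all constitutive functions are real-analytic. We mostly use inverse temperatures, with $u_i=1/T_i$.

Consider first the reversible cycle of Refs. [3,5]. The fluid is heated from $T$ to $T_1$ with heat capacity $aC_1>0$, and cooled from $T'$ to $T_2$ with heat capacity $bC_2>0$. Two adiabats close the cycle. To a heat capacity $C$ we attach the weight $\mu(t)=C(1/t)/t^2$ and the mean

$$M_\mu(u,w)=\frac{\int_u^w t\,\mu(t)\,dt}{\int_u^w\mu(t)\,dt}, \tag{2}$$

which is the ratio of entropy to heat exchanged between inverse temperatures $u$ and $w$. If $\Delta S$ is the entropy width of the cycle, then $dW/d\Delta S=T-T'$, and this derivative is strictly decreasing. The work is therefore maximal at $T=T'=1/w$, where

$$a\int_{u_1}^{w}t\mu_1\,dt=b\int_w^{u_2}t\mu_2\,dt,\qquad 1-\eta_{MW}=\frac{M_{\mu_1}(u_1,w)}{M_{\mu_2}(u_2,w)}. \tag{3}$$

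As $\gamma=b/a$ grows from $0$ to $\infty$, $w$ increases from $u_1$ to $u_2$. We call the cycle *ordinary* if $C_1=C_2=C$. Its limiting efficiencies, studied in Refs. [5,9], are then given by $1-\eta^0_{MW}=u_1/M_\mu(u_1,u_2)$ and $1-\eta^\infty_{MW}=M_\mu(u_1,u_2)/u_2$. Hence

$$(1-\eta^0_{MW})(1-\eta^\infty_{MW})=\tau. \tag{4}$$

With $\bar u=(u+w)/2$ and $\delta=w-u$, Eq. (2) gives

$$M_\mu=\bar u+\frac{\delta^2}{12}(\ln\mu)'(\bar u)+O(\delta^4). \tag{5}$$

Put $\epsilon=u_2-u_1=u_2\eta_C$ and $\lambda=\gamma/(1+\gamma)$, so that $w=u_1+\lambda\epsilon+O(\epsilon^2)$. Let $n=d\ln C/d\ln T$ be the local exponent, so that $u(\ln\mu)'=-n-2$. Equations (3) and (5) yield, for an ordinary cycle,

$$\eta_{MW}=\frac{\eta_C}{2}+\left[\frac18+\frac{2n+1}{24}\,\frac{\gamma-1}{\gamma+1}\right]\eta_C^2+O(\eta_C^3), \tag{6}$$

as found in Ref. [5] for constant $n$. Coefficients in such expansions are evaluated at $T_1$. Since $\eta_{CA}=\eta_C/2+\eta_C^2/8+\dots$, Eq. (1) with $\gamma\ne1$ requires $n\equiv-1/2$. That condition is also sufficient, because then $M_\mu=\sqrt{uw}$.

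The symmetric case $\gamma=1$ is richer. Define $dU=C\,dT$ and $dS=C\,dT/T$, and regard $y=T^{-1/2}$ as a function of $S$. The temperatures $T_1$, $1/w$ and $T_2$ correspond to entropies $S+d$, $S$ and $S-d$. Set

$$f(d)=y(S)\,y(S+d)\,[U(S+d)-U(S)],\qquad q=y''/y .$$

Because $U'=y^{-2}$, we have $f''(d)=q(S+d)f(d)$, with $f(0)=0$ and $f'(0)=1$. Thus $f=d+qd^3/6+q'd^4/12+\dots$, and

$$\frac{1-\eta_{MW}}{\sqrt\tau}=-\frac{f(-d)}{f(d)}=1-\frac{q'(S)}{6}d^3+O(d^4). \tag{7}$$

Equation (1) holds identically only if $q$ is constant. Conversely, if $q$ is constant then $f$ is odd, and Eq. (1) holds exactly.

Let $E(T)=C^{-2}$. From $(dy/dS)^2=E/4T$ we get $q=(E-TE')/4$, where primes on $E$ denote $T$-derivatives. Hence $dq/dS=-T^2E''/4C$. Using $d=C\eta_C/2+O(\eta_C^2)$, and a dot for $d/d\ln T$,

$$\eta_{MW}-\eta_{CA}=-\frac{T^2E''}{192E}\,\eta_C^3+O(\eta_C^4),\qquad -\frac{T^2E''}{2E}=\dot n-n(2n+1). \tag{8}$$

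We have proved the following.

**Result 1.** *For fixed $\gamma$, an ordinary cycle has $\eta_{MW}=\eta_{CA}$ for all $T_1>T_2$ if and only if either $C\propto T^{-1/2}$, or $\gamma=1$ and $C=(AT+B)^{-1/2}$ with constants $A,B$.*

The two known solutions, $n=0$ and $n=-1/2$ [3,5], are thus members of one continuous family.

We now turn to the endoreversible engine. A reservoir at $T=1/u$ delivers to the fluid at $x=1/v$ a heat current proportional to

$$J(T,x)=j(u,v)=(v-u)\,e^{H(u,v)}. \tag{9}$$

The linear conductance is $\kappa(T)=-\partial_xJ|_{x=T}=u^2e^{H(u,u)}$. With coupling constants $\alpha,\beta$ and $\gamma'=\beta/\alpha$, the power and the entropy balance read

$$P=\alpha j(u_1,v_1)+\beta j(u_2,v_2),\qquad \alpha v_1j(u_1,v_1)+\beta v_2j(u_2,v_2)=0. \tag{10}$$

This is the stationary model used by GAA. For alternating contacts, $\alpha$ and $\beta$ are to include the fractions of time spent in each contact.

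Introduce $\Phi(v)=(w-v)j(u,v)$, which is positive exactly when $v$ lies strictly between $u$ and $w$. We call the law *regular* if, for all $u\neq w$, $\Phi$ has only one stationary point $V(u,w)$ between $u$ and $w$, and this point is nondegenerate. It is then the global maximum of $\Phi$. With subscripts $u,v,w$ denoting partial derivatives, it solves

$$w=v+\frac{j}{j_v},\qquad\text{or equivalently}\qquad \frac1{u-v}+\frac1{w-v}=H_v(u,v). \tag{11}$$

Every law is regular on a short enough interval, since there $\Phi_{vv}=(w-v)j_{vv}-2j_v<0$. Regularity also follows whenever $\partial_v(v+j/j_v)>0$ at all stationary points, because $\Phi_{vv}=-j_v\,\partial_v(v+j/j_v)$ and $j_v=j/(w-v)>0$ at such points.

By the implicit function theorem, $V$ is analytic, including at $w=u$, and $V_w=-j_v/\Phi_{vv}>0$. We may therefore define the positive weight

$$\nu(u,w)=\frac{\partial}{\partial w}\,j\big(u,V(u,w)\big),\qquad \nu(u,u)=\tfrac12e^{H(u,u)}. \tag{12}$$

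At fixed $u$, Eq. (11) says that $d(vj)=w\,dj$. In other words, $1/w$ is the temperature that relates *increments* of the heat and entropy currents. Integrating from $w=u$,

$$j(u,V)=\int_u^w\nu(u,t)\,dt,\qquad V\,j(u,V)=\int_u^w t\,\nu(u,t)\,dt. \tag{13}$$

These are the heat and entropy released by a body of weight $\nu(u,\cdot)$. In particular, $V=M_{\nu(u,\cdot)}$.

To identify the optimum we use a Lagrange bound, a standard device in finite-time thermodynamics (see, e.g., [13]). For any $w$, Eq. (10) implies

$$wP=\alpha(w-v_1)j(u_1,v_1)+\beta(w-v_2)j(u_2,v_2).$$

Each term has its unique maximum at $v_i=V(u_i,w)$. By Eq. (13), these two values satisfy the entropy balance precisely when $w$ solves Eq. (3) with $a\mu_1=\alpha\nu(u_1,\cdot)$ and $b\mu_2=\beta\nu(u_2,\cdot)$. They therefore give the unique global maximum of $P$.

**Result 2.** *For any regular law and any $T_1,T_2,\alpha,\beta$, the MP-engine is equivalent to the MW-cycle whose heat capacities at temperature $\Theta$ are $\alpha\nu(u_1,1/\Theta)/\Theta^2$ and $\beta\nu(u_2,1/\Theta)/\Theta^2$. The heats and work per cycle equal the heat currents and power, and*

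$$1-\eta_{MP}=\frac{V(u_1,w)}{V(u_2,w)}. \tag{14}$$

The proof is unchanged if the two contacts obey different laws.

These heat capacities depend in general on the reservoir temperatures, whereas GAA sought a single function $C(T)$. We can decide exactly when one exists. We assume only that the law is *reciprocal*, $J(T,x)=-J(x,T)$, meaning that the thermal link does not distinguish its two ends. Equivalently, $H$ is symmetric.

**Result 3.** *Let $J$ be regular and reciprocal. Suppose that an ordinary cycle with a fixed $C(T)$ satisfies $\eta^\infty_{MW}=\eta^\infty_{MP}$ for all $T_1>T_2$, or that it satisfies $\eta^0_{MW}=\eta^0_{MP}$ for all $T_1>T_2$. Then, up to constant factors,*

$$J=\frac{Tx(T-x)}{D(T)D(x)},\qquad C=\frac{T}{D(T)^{3/2}}, \tag{15}$$

*where $D$ is a positive polynomial of degree at most two. Conversely, every such law is regular, and $\eta_{MP}=\eta_{MW}$ for all $T_1,T_2,\gamma'$, with*

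$$\gamma=\gamma'\,\tau\sqrt{D(T_1)/D(T_2)}. \tag{16}$$

We prove the converse first. Let $R(u)=u^2D(1/u)$, again a polynomial of degree at most two. Equation (15) becomes $j=(v-u)/[R(u)R(v)]$ and $\mu=R^{-3/2}$. The numerator of $\Phi_v$ has degree at most two and opposite signs at $u$ and $w$. It has therefore exactly one zero between them, which is simple, so the law is regular.

Write $\xi=u-v$ and $\xi'=w-v$. Equation (11) reads $1/\xi+1/\xi'=-R'(v)/R(v)$. Since $R(v+\xi)/\xi^2=R/\xi^2+R'/\xi+R''/2$, it follows that

$$\frac{\xi}{\sqrt{R(v+\xi)}}=-\frac{\xi'}{\sqrt{R(v+\xi')}}. \tag{17}$$

Keep $v$ fixed and move $\xi$ monotonically to zero along Eq. (11). Then $\xi'$ also moves monotonically to zero, and $d\xi/\xi^2=-d\xi'/\xi'^2$. Multiplying this by the cube of Eq. (17) and integrating gives

$$Y(\xi)=Y(\xi'),\qquad Y(\xi)=\int_0^\xi t\,\mu(v+t)\,dt. \tag{18}$$

Equation (18) is equivalent to $M_\mu(u,w)=v$, so $V=M_\mu$.

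A mean determines its weight up to a factor, because $G(w)=\int_u^w\mu\,dt$ obeys $G'/G=M_w/(w-M)$. Fixing the factor with Eq. (12), we find $\nu(u,w)=\mu(w)/[2\sqrt{R(u)}]$. Result 2 now gives Eq. (16).

For the direct statement, either hypothesis gives $V=M_\mu$ on one side of the diagonal, and hence everywhere by analyticity. So Eq. (18) holds, with $\mu$ still unknown. Expand

$$\frac{2Y}{\mu(v)}=\xi^2+g_1\xi^3+g_2\xi^4+g_3\xi^5+\dots,\qquad g_1=\frac{2\mu'}{3\mu},\quad g_2=\frac{\mu''}{4\mu},\quad g_3=\frac{\mu'''}{15\mu}.$$

Divide Eq. (18) by $\xi-\xi'$ and put $\Sigma=\xi+\xi'$, $\Pi=\xi\xi'$. Both are $O(\xi^2)$, and

$$\Sigma+g_1(\Sigma^2-\Pi)-2g_2\Sigma\Pi+g_3\Pi^2=O(\xi^6).$$

Therefore $\Sigma/\Pi=g_1-(g_1^3-2g_1g_2+g_3)\Pi+O(\xi^4)$. Now define $R=\mu^{-2/3}$. Using Eq. (11) and $\Pi=-\xi^2+O(\xi^3)$, the last relation becomes

$$H_v(v+\xi,v)=-\frac{R'(v)}{R(v)}-\frac{R'''(v)}{10R(v)}\,\xi^2+O(\xi^3). \tag{19}$$

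There is no linear term, so $H_{uv}$ vanishes on the diagonal. Differentiating along the diagonal gives $H_{uuv}+H_{uvv}=0$ there. Reciprocity makes these two derivatives equal on the diagonal, so both vanish. Equation (19) then forces $R'''=0$, which gives the heat capacity in Eq. (15).

Finally, by the converse already proved, our law and the law (15) have the same $V$. By Eq. (11) they have the same $H_v$ on an open set, and hence everywhere. Their functions $H$ differ by a function of $u$ alone, which is constant by symmetry. This completes the proof.

The condition $(\mu^{-2/3})'''=0$ is Monge's equation for conics. Conics also arise in the classical problem of curves whose parallel chords have collinear midpoints, and in equality problems for means [14].

The choices $D=T^2$, $D=T$ and $D=1$ pair the currents $1/x-1/T$, $T-x$ and $Tx(T-x)$ with $n=-2$, $-1/2$ and $1$, respectively. The first is the exact case of GAA. The second shows that the partner of Newton's law is $n=-1/2$ rather than $n=0$, which explains their observation that both are insensitive to asymmetry. The choice $D=T(1+cT)$ describes conduction with $\kappa=(1+cT)^{-2}$ and joins these two cases continuously.

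If one insists on equality for every $\gamma=\gamma'$, only those two cases survive. Indeed, if $R$ is not constant, $\eta_{MW}$ must be invariant under rescaling $\gamma$ by $\sqrt{R(u_1)/R(u_2)}\neq1$ on an open set of temperatures. Iterating gives $\eta^0_{MW}=\eta^\infty_{MW}$, so $M_\mu=\sqrt{uw}$ and $C\propto T^{-1/2}$.

Outside the family (15) an ordinary cycle can only be an approximation, and we now find the best one. Let $\Lambda(u)=e^{H(u,u)}=T^2\kappa$ and $K=u^2H_{uv}(u,u)$. Equation (11) reads $\Sigma=\Pi H_v(u,V)$, with $\Sigma=2(\bar u-V)$ and $\Pi=(\Sigma^2-\delta^2)/4$. Reciprocity gives $H_v(u,u)=(\ln\Lambda)'/2$. Hence

$$V=\bar u+\frac{\delta^2}{16}(\ln\Lambda)'(\bar u)-\frac{\delta^3}{16}H_{uv}(\bar u,\bar u)+O(\delta^4). \tag{20}$$

The quadratic terms of Eqs. (5) and (20) agree when $\mu=\Lambda^{3/4}$. Applying Eq. (5) to $V=M_{\nu(u,\cdot)}$, and using Eq. (12), we also get

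$$\nu(u,w)=\tfrac12\Lambda(u)^{1/4}\mu(w)\,[1+O(\delta^2)].$$

This leads to the choice

$$C=T^{-1/2}\kappa^{3/4},\qquad \gamma=\gamma'\left[\frac{T_2^2\kappa(T_2)}{T_1^2\kappa(T_1)}\right]^{1/4}. \tag{21}$$

With this choice, the entropy balances of the engine and the cycle agree up to a factor $1+O(\epsilon^2)$. The logarithm of the ratio of the two sides of the balance in Eq. (3) has $w$-derivative at least a positive constant times $1/\epsilon$. The two optimal values of $w$ thus differ by $O(\epsilon^3)$, uniformly in $\gamma'$. The efficiency in Eq. (3) has $w$-derivative $O(\epsilon)$, so this shift contributes only $O(\epsilon^4)$. What remains is the cubic term of Eq. (20), taken at $\delta\simeq\lambda\epsilon$ on the hot side and $\delta\simeq-(1-\lambda)\epsilon$ on the cold side:

$$\eta_{MP}-\eta_{MW}=\frac{K}{16}\,\frac{1+\gamma'^3}{(1+\gamma')^3}\,\eta_C^3+O(\eta_C^4). \tag{22}$$

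For a matching lower bound, note from Eq. (14) that

$$(1-\eta^0_{MP})(1-\eta^\infty_{MP})=\tau\,\frac{V(u_1,u_2)}{V(u_2,u_1)}.$$

Every ordinary cycle obeys Eq. (4) instead. All the factors involved lie in $(0,1)$, so the difference of the two products is at most the sum of the two errors. Thus

$$\max_{l\in\{0,\infty\}}\left|\eta^l_{MP}-\eta^l_{MW}\right|\ \ge\ \frac\tau2\left|1-\frac{V(u_1,u_2)}{V(u_2,u_1)}\right|=\frac{|K|}{16}\eta_C^3+O(\eta_C^4). \tag{23}$$

**Result 4.** *For any regular reciprocal law, the cycle (21) reproduces $\eta_{MP}$ with a worst-case error over $\gamma'$ of $|K|\eta_C^3/16+O(\eta_C^4)$. No ordinary cycle with $\gamma\propto\gamma'$ achieves a smaller cubic coefficient, even if $C$ and the proportionality factor may depend on $T_1$ and $T_2$.*

This result also gives the finite-time counterpart of Result 1. Consider conduction laws $J=\int_x^T\kappa(t)\,dt$, and let $m=d\ln\kappa/d\ln T$. Expanding $\ln[J/(T-x)]$ about $x=T$ gives

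$$K=T^2\left(\frac{\kappa''}{6\kappa}-\frac{\kappa'^2}{4\kappa^2}\right)=\frac{2\dot m-m(m+2)}{12}.$$

The cycle (21) has $n=(3m-2)/4$. By Eqs. (6) and (22),

$$\eta_{MP}=\frac{\eta_C}{2}+\left[\frac18+\frac{m}{16}\,\frac{\gamma'-1}{\gamma'+1}\right]\eta_C^2+O(\eta_C^3). \tag{24}$$

For $\gamma'\ne1$, Eq. (1) therefore requires constant $\kappa$, which is the CA model.

For $\gamma'=1$, Eq. (21) gives $\gamma=1-(m+2)\eta_C/4+O(\eta_C^2)$. The cubic coefficient of $\eta_{MP}-\eta_{CA}$ is the sum of three contributions: Eq. (8), the shift of $\gamma$ in the analytic expansion (6), and Eq. (22). In this order,

$$\frac{6\dot m-3m(3m-2)}{768}-\frac{m(m+2)}{128}+\frac{2\dot m-m(m+2)}{768}=\frac{\dot m-m(2m+1)}{96}. \tag{25}$$

This is Eq. (8) with $C$ replaced by $\kappa$. It vanishes identically only if $\kappa^{-2}=AT+B$.

That condition is sufficient to all orders. Integrating $\kappa$ and solving for the reservoir temperature gives

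$$T=x+\frac{J}{\kappa(x)}+\frac{AJ^2}{4}.$$

Equation (11) gives $x+J/\kappa(x)=wx^2$. When $\alpha=\beta$, the entropy balance says that $\sigma=|J|/x$ is the same at both contacts. Consequently $T_i=x_i^2(w+A\sigma^2/4)$ for $i=1,2$, and $x_2/x_1=\sqrt\tau$.

**Result 5.** *For fixed $\gamma'$, a regular conduction law has $\eta_{MP}=\eta_{CA}$ for all $T_1>T_2$ if and only if either $\kappa$ is constant, or $\gamma'=1$ and $\kappa=(AT+B)^{-1/2}$.*

For conduction laws $\partial_v(v+j/j_v)=-m+(m+2)w/v$, which is positive when $-2\le m\le0$. The laws with $A,B\geq0$ are therefore regular at all temperatures. They form a continuous family, nonlinear whenever $A>0$, for which the square root in Eq. (1) is exact.

We finally return to the laws considered by GAA, $J=(T^k-x^k)/k$, with singular exponents understood as limits. Here $m=k-1$ and $K=(1-k^2)/12$. By Eqs. (6) and (24), their rule $n=k-1$, $\gamma=\gamma'$ has the error

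$$\eta_{MW}-\eta_{MP}=\frac{k+1}{48}\,\frac{\gamma-1}{\gamma+1}\,\eta_C^2+O(\eta_C^3).$$

Equation (21) replaces that rule by

$$n=n_0\equiv\frac{3k-5}{4},\qquad \gamma=\gamma'\tau^{(k+1)/4}, \tag{26}$$

whose worst-case error is $|k^2-1|\eta_C^3/192+O(\eta_C^4)$.

The exact heat capacity also yields statements valid at every $\tau$. With $\rho=(v/u)^k$, Eq. (11) becomes $w=v(k-1+\rho)/k$. Then $dw/dv=w/v+\rho>0$, so these laws are regular at all temperatures. Let

$$s=\ln\frac wu,\qquad p=1-\frac{d\ln v}{d\ln w}=\frac{\rho}{\rho+w/v}\in(0,1).$$

Differentiating the logarithms of $p/(1-p)=\rho v/w$ and $\nu=v^{-k}(1-p)/w$ with respect to $s$ gives

$$\frac{dp}{ds}=p(1-p)\,[k-(k+1)p],\qquad p(0)=\tfrac12,\qquad n_{\rm eff}=k-1-(k+1)p^2. \tag{27}$$

Here $n_{\rm eff}=-2-d\ln\nu/ds$ is the local exponent of the exact heat capacity. For $k\ne-1$ it lies strictly between $-2$ and the GAA value $k-1$. At the reservoir temperature it equals $n_0$.

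The equation for $p$ is autonomous and $p'(0)=(k-1)/8$. So $p$ is strictly increasing for $k>1$ and strictly decreasing for $k<1$. It follows that $n_{\rm eff}-n_0$ has the sign of $(1-k^2)s$. Moreover, Eq. (14) becomes

$$-\ln(1-\eta_{MP})=\int_{s_1+\ln\tau}^{s_1}p(s)\,ds,$$

where $s_1=\ln(w/u_1)$ increases with $\gamma'$. Hence $\eta_{MP}$ is strictly monotone in $\gamma'$ for $k\neq1$, in the same direction as $p$. This proves that the $\chi$-shaped limiting curves computed in Ref. [5] bound the MP-efficiency.

Let $M_n$ be the mean (2) for $C=T^n$. If $n_{\rm eff}<n$ between $u$ and $w$, then $\nu(u,t)\,t^{n+2}$ increases with $t$, and Chebyshev's integral inequality gives $V>M_n$. The reverse inequality holds if $n_{\rm eff}>n$. We apply this at $(u_1,u_2)$, where $s>0$, and at $(u_2,u_1)$, where $s<0$. The limiting MW-efficiencies for $C=T^n$ are

$$1-\eta^0(n)=\frac{\tau}{1-\eta^\infty(n)}=\frac{n}{n+1}\,\frac{1-\tau^{n+1}}{1-\tau^n}.$$

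**Result 6.** *For every $0<\tau<1$ and $0<\gamma'<\infty$,*

$$\begin{aligned}
\eta^0(k-1)&<\eta_{MP}<\eta^\infty(n_0), && k>1,\\
\eta^\infty(n_0)&<\eta_{MP}<\eta^0(-2), && -1<k<1,\\
\eta^\infty(k-1)&<\eta_{MP}<\eta^0(n_0), && k<-1.
\end{aligned} \tag{28}$$

For Stefan-Boltzmann exchange, for example, the bounding exponents are $3$ and $7/4$. The same comparison places $V(u_1,u_2)$ and $V(u_2,u_1)$ on opposite sides of $M_{n_0}$ whenever $k\ne\pm1$. By Eq. (23), no ordinary cycle then reproduces both limiting MP-efficiencies at even one pair of temperatures.

Equation (26) is optimal in the worst case over $\gamma'$. At the single point $\gamma'=1$ the GAA rule is more accurate, because Eqs. (8) and (25) agree when $C=\kappa$. GAA reported that $\eta_{MW}\ge\eta_{MP}$ in all these symmetric cases. To test this, put $\tau=e^{-4h}$, $1-\eta=e^{-2z}$ and $n=k-1$. Equation (3) gives

$$\tanh z_{MW}=\frac{\cosh 2kh-(\cosh 2nh)^{k/n}}{\sinh 2kh}.$$

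Eliminating the working temperatures from Eq. (10) gives $P\propto\sinh z\,\sinh[k(2h-z)]/(k\cosh nz)$. So $z_{MP}$ solves

$$\coth z-n\tanh nz=k\coth[k(2h-z)].$$

Both solutions have the form

$$z=h-\frac{n(2n+1)}{3}h^3+\frac{n(2n+1)\,c}{45}h^5+O(h^7),$$

with $c_{MW}=12n^2+2n+1$ and $c_{MP}=9n^2-6n-3$. Since $c_{MW}-c_{MP}=(3n+2)(n+2)$ and $h=\eta_C/4+O(\eta_C^2)$,

$$\eta_{MW}-\eta_{MP}=\frac{(k+1)(3k-1)(2k-1)(k-1)}{23040}\,\eta_C^5+O(\eta_C^6). \tag{29}$$

The reported ordering is therefore reversed, for small $\eta_C$, whenever $-1<k<1/3$ or $1/2<k<1$. The high order of the difference accounts for the close numerical agreement seen in Ref. [5].

To conclude, the approximate link between MW-cycles and MP-engines follows from an exact one, obtained by treating each thermal contact as a finite body at the incremental temperature $1/w$. For regular reciprocal laws, one heat capacity suffices exactly in the family (15). Otherwise $C=T^{-1/2}\kappa^{3/4}$ is the best choice through third order in $\eta_C$, in the worst case over the conductance ratio. In the symmetric case, the CA-efficiency is exact when $C^{-2}$, or $\kappa^{-2}$ for conduction laws, is affine in temperature, and only then. Results 1–3, 5 and 6 hold for finite temperature differences, while the optimality in Result 4 is asymptotic. Heat leaks and internal dissipation lie outside the model.
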